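\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fL}{\mathfrak L_0}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bu}{\boldsymbol u}
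\newcommand{\bF}{\boldsymbol F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Slowly accelerating potentials]{Strichartz estimates for Klein--Gordon equations\\ with slowly accelerating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove endpoint Strichartz estimates, local energy decay and scattering for Klein--Gordon equations with finitely many moving potentials in dimension $d\ge3$. The centres only have to stay far apart, move with speed at most $v<1$, and have uniformly small accelerations. The accelerations need not be integrable in time, and the velocities need neither converge nor be distinct. The local energy estimate loses no derivatives and has the optimal weight $\la x-y_j(t)\ra^{-1}$. The potentials are bounded, decay like $o(|x|^{-2})$, and may have internal modes. In each of these respects the result strengthens a theorem of Chen and Jendrej.
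\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of solutions to
\begin{equation}\label{eq:main}
\partial_t^2u=\Delta u-u-\sum_{j=1}^J(V_j)_{\beta_j(t)}(\cdot-y_j(t))\,u+F,\qquad x\in\R^d,\quad d\ge3 .
\end{equation}
Chen and Jendrej \cite{CJ} obtained Strichartz estimates and local energy decay for \eqref{eq:main} when the accelerations are integrable and the velocities are distinct. We remove both restrictions and prove local energy decay without loss of derivatives.

\subsection{Motivation}
For $|\beta|<1$ put $\gamma=(1-|\beta|^2)^{-1/2}$ and
\[
\Lambda_\beta x:=x+\frac{\gamma^2}{\gamma+1}(\beta\cdot x)\beta,\qquad \phi_\beta(x):=\phi(\Lambda_\beta x).
\]
The Lorentz transformation $(t',x')=(\gamma(t-\beta\cdot x),\Lambda_\beta(x-\beta t))$ turns a stationary solution $Q$ of a nonlinear Klein--Gordon equation into the travelling wave $Q_\beta(x-\beta t)$. Equation \eqref{eq:main} appears when one linearizes around a sum of such waves with modulated positions and velocities.

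Potentials moving along straight lines give charge transfer models. These were studied by Rodnianski--Schlag--Soffer \cite{RSS} for the Schr\"odinger equation and by Chen \cite{C1} for the wave equation. For one potential on a perturbed trajectory, see Beceanu \cite{Bec}, Nakanishi--Schlag \cite{NS} and Chen \cite{C2}. The work closest to ours is Chen--Jendrej \cite{CJ}, whose hypotheses and numbering we quote from the arXiv version. There the potentials are smooth and exponentially decaying, and
\begin{equation}\label{eq:old}
\|\beta_j'\|_{L^1_t\cap L^\infty_t}+\|y_j'-\beta_j\|_{L^1_t\cap L^\infty_t}\ll1,\qquad \beta_j(0)\ne\beta_l(0)\quad(j\ne l).
\end{equation}
Their local energy estimate controls
\begin{equation}\label{eq:oldLE}
\big\|\la x-y_j(t)\ra^{-\sigma}(1-\Delta)^{-\nu/4}\big(\sqrt{1-\Delta}\,u,\partial_tu\big)\big\|_{L^2_{t,x}},\qquad \sigma>14,\quad \nu>0 .
\end{equation}
It is stated for $d=3$, with a remark that the method extends to $d\ge3$, and it is applied in \cite{CJ2} to the stability and classification of multi-solitons.

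Under \eqref{eq:old} the velocities converge and the centres separate linearly. This excludes potentials which travel side by side or orbit each other. It also excludes solitons at logarithmic distance, such as those of Aryan \cite{Ar}. By contrast, the exponential dichotomy of Chen--Jendrej \cite{CJ1} only requires small accelerations and large distances. We show that hypotheses of this kind also suffice for dispersion.

\smallskip
\noindent\textbf{Assumption on potentials.} Each $V_j\in L^\infty(\R^d)$ is real-valued, and
\begin{equation}\label{eq:V}
\lim_{|x|\to\infty}|x|^2V_j(x)=0,\qquad
\Big[(-\Delta+V_j)\phi=0,\ \ \la x\ra^{-1}\phi\in L^2\Big]\ \Longrightarrow\ \phi=0 .
\end{equation}
The second condition is the usual regularity of the threshold: $1$ is neither an eigenvalue nor a resonance of $L_j:=-\Delta+1+V_j$. The operator $L_j$ has finitely many eigenvalues $\lambda_{j,n}<1$, counted with multiplicity. We fix real orthonormal eigenfunctions $\phi_{j,n}$. Eigenvalues in $(0,1)$, which give internal modes, are allowed. We let $K$ be the total number of negative eigenvalues of $L_1,\dots,L_J$.

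\smallskip
\noindent\textbf{Assumption on trajectories.} Fix $v\in[0,1)$ and let $I$ be an interval. Continuous functions $y_j,\beta_j:I\to\R^d$ are \emph{$\delta$-admissible} if $|\beta_j|\le v$ and
\begin{align}
|\beta_j(t)-\beta_j(s)|+|y_j(t)-y_j(s)-(t-s)\beta_j(s)|&\le\delta&&\text{for } t,s\in I,\ |t-s|\le1,\label{eq:slow}\\
|y_j(t)-y_l(t)|&\ge1/\delta&&\text{for }t\in I,\ j\ne l.\label{eq:sep}
\end{align}
Condition \eqref{eq:slow} holds whenever $|\beta_j'|+|y_j'-\beta_j|\le\delta/2$. For instance, two potentials may move forever with speed $v$ at opposite points of a large circle.

\subsection{Basic setting and main results}

\subsubsection{Discrete modes}
Let $\cH:=H^1\times L^2$, $\tau_yf:=f(\cdot-y)$, and
\[
\fL:=\begin{pmatrix}0&1\\ \Delta-1&0\end{pmatrix},\qquad
\cV_{j,\beta}:=\begin{pmatrix}0&0\\-(V_j)_\beta&0\end{pmatrix},\qquad
\cV_j(t):=\tau_{y_j(t)}\cV_{j,\beta_j(t)}\tau_{-y_j(t)} .
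\]
We study \eqref{eq:main} as the system
\begin{equation}\label{eq:sys}
\partial_t\bu=\fL\bu+\sum_{j=1}^J\cV_j(t)\bu+\bF,
\end{equation}
where both components of $\bF$ may be nonzero. A solution is a function $\bu\in C(I;\cH)$ satisfying the Duhamel formula. The symplectic form is the bilinear form $\omega(\bu,\bs w):=\int(u_2w_1-u_1w_2)\,dx$.

If $L_j\phi=\lambda\phi$ and $f''+\lambda f=0$, then $f(t')\phi(x')$ solves the equation with the single potential $(V_j)_\beta(x-\beta t)$. Its Cauchy data at $t=0$ are
\begin{equation}\label{eq:modes}
\cY_\beta[f,\phi]:=\big(f(-\beta\cdot x)\phi,\ \gamma f'(-\beta\cdot x)\phi-\gamma f(-\beta\cdot x)\,\beta\cdot\nabla\phi\big)_\beta .
\end{equation}
Let $c_\lambda,s_\lambda$ be the solutions of $f''+\lambda f=0$ with initial data $(1,0)$ and $(0,1)$. For $\lambda_{j,n}=-\nu_{j,n}^2$ with $\nu_{j,n}>0$, define
\[
\cY^\pm_{j,n}(t):=\tau_{y_j(t)}\cY_{\beta_j(t)}[e^{\pm\nu_{j,n}\cdot},\phi_{j,n}],\qquad
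a^\pm_{j,n}(t):=\omega\big(\bu(t),\cY^\mp_{j,n}(t)\big).
\]
For $\lambda_{j,n}\in[0,1)$, define
\[
a^0_{j,n}(t):=\omega\big(\bu(t),\tau_{y_j(t)}\cY_{\beta_j(t)}[s_{\lambda_{j,n}},\phi_{j,n}]\big).
\]
The vectors $a^+,a^-\in\C^K$ and $a^0$ formed by these numbers are the unstable, stable and neutral coefficients of $\bu$. The functions $\cY^\pm_{j,n}$ are the modes used in \cite{CM,CJ1,CJ}. For $\lambda=0$, the functions $\cY_\beta[c_0,\phi]$ and $\cY_\beta[s_0,\phi]$ are the null modes called $\cY^0$ and $\cY^1$ in \cite{CJ}. Only the second of them enters $a^0$.

\subsubsection{Functional spaces}
Let $\cD:=\sqrt{1-\Delta}$, $q:=\frac{2d}{d-2}$ and $\varsigma:=\frac{d+2}{2d}$. On a time interval $I$ we use the Strichartz spaces
\[
S:=L^\infty_tL^2_x\cap L^2_tB^{-\varsigma}_{q,2},\qquad S^*:=L^1_tL^2_x+L^2_tB^{\varsigma}_{q',2}.
\]
For $d=3$ this is $S=L^\infty_tL^2_x\cap L^2_tB^{-5/6}_{6,2}$, as in \cite{CJ}. The local energy norms are
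\[
\|f\|_{\fW}:=\sum_{j}\big\|\la x-y_j(t)\ra^{-1}f\big\|_{L^2_{t,x}},\qquad
\|f\|_{\fW^*}:=\inf_{f=\sum f_j}\sum_j\big\|\la x-y_j(t)\ra f_j\big\|_{L^2_{t,x}} .
\]
Finally,
\[
X:=S\cap\fW,\qquad N:=S^*+\fW^* .
\]
These norms are applied to a pair $\bs f=(f_1,f_2)$ by applying them to $(\cD f_1,f_2)$. Thus $\|\bu\|_X$ controls the energy and the full local energy of $\bu$. We write $X(I)$, $N(I)$ to display the interval.

\subsubsection{Main results}
We say that $\bu$ \emph{scatters to} $\bs\psi_+\in\cH$ if $\|\bu(t)-e^{t\fL}\bs\psi_+\|_\cH\to0$ as $t\to\infty$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $0\le v<1$, and assume \eqref{eq:V}. There are $\delta,C>0$, depending only on $d,v,V_1,\dots,V_J$, such that the following holds for all $\delta$-admissible trajectories on $I$, all $\bF\in N(I)$ and all solutions $\bu$ of \eqref{eq:sys}.
\begin{enumerate}
\item[(i)] If $I=[t_0,t_1]$, then
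\begin{equation}\label{eq:finite}
\|\bu\|_{X(I)}\le C\big(\|\bu(t_0)\|_\cH+\|\bF\|_{N(I)}+\|a^0\|_{L^2(I)}+|a^+(t_1)|\big).
\end{equation}
\item[(ii)] If $I=[t_0,\infty)$ and $a^0\in L^2(I)$, then one of two alternatives occurs. Either there is $c>0$ such that $|a^+(t)|\ge ce^{t/C}$ for all large $t$, or
\begin{equation}\label{eq:global}
\|\bu\|_{X(I)}\le C\big(\|\bu(t_0)\|_\cH+\|\bF\|_{N(I)}+\|a^0\|_{L^2(I)}\big)
\end{equation}
and $\bu$ scatters to some $\bs\psi_+\in\cH$.
\end{enumerate}
\end{thm}

No smallness is needed if the hypotheses are imposed asymptotically.

\begin{cor}\label{cor:asym}
Assume \eqref{eq:V}. Let $y_j,\beta_j$ be continuous on $[0,\infty)$ with $|\beta_j|\le v$. Suppose that for every $\delta>0$ they are $\delta$-admissible on some half-line $[T_\delta,\infty)$. Then Theorem \ref{thm:main}(ii) holds on $[0,\infty)$, with $C$ depending also on the trajectories. This applies in particular if $y_j,\beta_j$ are locally absolutely continuous, $\beta_j'$ and $y_j'-\beta_j$ are arbitrary $L^1$ functions, and the limits $\beta_j(\infty)$ are distinct.
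\end{cor}

\begin{rem}
Theorem 1.4 of \cite{CJ} is formulated for the centre-stable component of a solution. Its proof uses that this component grows subexponentially and is orthogonal to the zero modes. Under \eqref{eq:old}, every solution with these two properties falls under the second alternative in Corollary \ref{cor:asym}. So does every solution orthogonal to all discrete modes, which is the setting of \cite[Proposition 1.6]{CJ}. Besides enlarging the classes of trajectories and potentials, our result replaces $\sigma>14$, $\nu>0$ in \eqref{eq:oldLE} by $\sigma=1$, $\nu=0$. It admits a correspondingly larger space of forcing terms and uses only half of the null conditions.
\end{rem}

\begin{rem}
The weight in $\fW$ is optimal already for $J=1$, $V_1=0$, $y_1=0$. Take the data $(R^{-d/2}\phi(x/R),0)$ with $\hat\phi\in C_c^\infty$ and $\phi(0)\neq0$. The energy density is $\gtrsim R^{-d}$ for $|x|\le cR$, $0\le t\le cR^2$. Hence the norm with weight $\la x\ra^{-\sigma}$ is $\gtrsim R^{1-\sigma}$, which is unbounded if $\sigma<1$. The decay in \eqref{eq:V} is also borderline, since $-\Delta-c\la x\ra^{-2}$ has infinitely many eigenvalues for $c>(d-2)^2/4$. The constants $\delta$ and $C$ come from a compactness argument and are not explicit.
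\end{rem}

Without neutral modes we obtain a complete scattering theory, extending \cite[Theorem 1.9 and Corollary 1.10]{CJ}. For $c\in\C^K$ write $c\cdot\cY^\pm(t):=\sum c_{j,n}\cY^\pm_{j,n}(t)$.

\begin{thm}\label{thm:wave}
Assume \eqref{eq:V}, and suppose that no $L_j$ has an eigenvalue in $[0,1)$. Let $\delta$ be small enough, let the trajectories be $\delta$-admissible on $[0,\infty)$, and let $\bF\in N$.
\begin{enumerate}
\item[(i)] For each $\bu_0\in\cH$ there is a unique $c\in\C^K$ for which the solution with $\bu(0)=\bu_0+c\cdot\cY^+(0)$ is bounded in $\cH$. It satisfies $\|\bu\|_X+|c|\lesssim\|\bu_0\|_\cH+\|\bF\|_N$.
\item[(ii)] For each $\bs\psi_+\in\cH$ and $b\in\C^K$ there is a unique solution with $a^-(0)=b$ which scatters to $\bs\psi_+$. It satisfies $\|\bu\|_X\lesssim\|\bs\psi_+\|_\cH+|b|+\|\bF\|_N$.
\end{enumerate}
In particular, for $\bF=0$ the data of bounded solutions form a closed subspace of codimension $K$, and $\bu(0)\mapsto(\bs\psi_+,a^-(0))$ is an isomorphism of this subspace onto $\cH\times\C^K$.
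\end{thm}

\subsection{Main ideas}
In \cite{CJ} each trajectory is compared with one straight line for all time, and space is divided into channels of linearly growing width. Neither step is available under \eqref{eq:slow}--\eqref{eq:sep}. Our argument has three parts.

The first is a lossless estimate for the free equation along arbitrary uniformly timelike curves. In a narrow cone of high frequencies, waves move along the axis of the cone faster than the curves do. A one-dimensional multiplier in the spirit of Morawetz \cite{Mo} then controls the local energy, and the acceleration never appears. Low frequencies are handled by the endpoint Strichartz estimate. Related estimates along timelike curves for the three-dimensional wave equation were proved by Chen \cite{C2}, by a different method.

The second is that the system has a finite memory, uniformly in the trajectories. The potentials are compact between the weighted spaces of the first step. Up to a small error, they therefore interact only through finitely many localized wave packets, whose correlations decay like $\la t\ra^{-d/2}$. This is integrable, so the Duhamel integral can be truncated to $t-s\le M$. On that time scale distant potentials hardly interact, and each velocity is almost constant.

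The third is to freeze the velocities by a partition of unity in time and to invert the frozen operators by the Laplace transform. Freezing coefficients is classical for slowly varying systems, see Coppel \cite{Cop}. For local energy decay on slowly varying backgrounds, see Metcalfe--Sterbenz--Tataru \cite{MST}.

Several further devices are borrowed. Damping the discrete modes by a multiple of the spectral projection follows Beceanu \cite{Bec}, Nakanishi--Schlag \cite{NS} and \cite{CJ}. The matrix operator in the moving frame, and the conjugation of its resolvent to a Schr\"odinger resolvent, come from \cite[Section 3]{CJ}. The passage from local decay to Strichartz estimates goes back to Rodnianski--Schlag \cite{RoS}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the classical results that we use. Section \ref{sec:LE} proves the free estimate. Section \ref{sec:one} treats one potential with constant velocity. Theorem \ref{thm:main} and Corollary \ref{cor:asym} are proved in Section \ref{sec:multi}, and Theorem \ref{thm:wave} in Section \ref{sec:wave}.

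\subsection{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $L^2_s:=\la x\ra^{-s}L^2$. The symbol $L^{p,2}$ denotes a Lorentz space. The Hilbert space $\cH_s$ consists of the pairs with $(\cD f_1,f_2)\in L^2_s\times L^2_s$. With this norm $e^{t\fL}$ is unitary on $\cH=\cH_0$. We let $\cS_0$ be the set of pairs whose Fourier transforms belong to $C_c^\infty$. The cut-off $\chi$ is smooth, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Unless stated otherwise, implicit constants depend only on $d,v$ and the potentials. We write $\eta$ for any quantity that depends only on these data and $\delta$, and tends to $0$ with $\delta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear estimates in the standard setting}
Fourier multipliers with $|\partial^\alpha m(\xi)|\lesssim_\alpha\la\xi\ra^{-|\alpha|}$ are bounded on $L^2_s$ and on $B^\sigma_{p,2}$, for $s,\sigma\in\R$ and $1<p<\infty$. So is multiplication by a function whose derivatives of all orders are bounded. In particular
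\[
\|\bs f\|_{\cH_s}\simeq\|f_1\|_{L^2_s}+\|\nabla f_1\|_{L^2_s}+\|f_2\|_{L^2_s}.
\]
The free system
\begin{equation}\label{eq:free}
\partial_t\bu=\fL\bu+\bF
\end{equation}
is a pair of half-wave equations for $\cD u_1\pm iu_2$. By stationary phase,
\begin{equation}\label{eq:disp}
\sup_x\Big|\int e^{ix\cdot\xi\pm it\la\xi\ra}m(\xi)\,d\xi\Big|\le C_m\la t\ra^{-d/2},\qquad m\in C_c^\infty(\R^d).
\end{equation}

\begin{lem}\label{lem:KT}
Let $\bu$ solve \eqref{eq:free} on $I\ni t_0$, and let $m\in C_c^\infty(\R^d)$. Then
\begin{align}
\|\bu\|_S&\lesssim\|\bu(t_0)\|_\cH+\|\bF\|_{S^*},\label{eq:stri}\\
\|m(D)\bu\|_{L^2_tL^{q,2}_x}&\lesssim_m\|\bu(t_0)\|_\cH+\|\bF\|_{L^1_tL^2_x+L^2_tL^{q',2}_x}.\label{eq:lorentz}
\end{align}
\end{lem}

The first bound is the endpoint Strichartz estimate, see Keel--Tao \cite{KT} and Ibrahim--Masmoudi--Nakanishi \cite{IMN}. The second follows from \eqref{eq:disp} and \cite[Theorem 10.1]{KT}, applied to the couple $(L^2,L^1)$, for which $(L^2,L^1)_{2/d,2}=L^{q',2}$.

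\subsection{Schr\"odinger operators}
For $\Re k>0$ let $G_k$ be the convolution kernel of $(-\Delta+k^2)^{-1}$. Its expression by Bessel functions shows that, for $x\neq0$, it extends continuously to $\Re k\ge0$. The extension is still a fundamental solution, and for $k$ in bounded sets
\begin{equation}\label{eq:G}
|G_k(x)|\lesssim e^{-|x|\Re k}\big(|x|^{2-d}+|x|^{(1-d)/2}\big).
\end{equation}

Let $V$ be real and bounded with $|x|^2V\to0$. We use three classical facts, see Kato \cite{Ka}, Agmon \cite{Ag} and Reed--Simon \cite[Chapter XIII]{RS}.
\begin{enumerate}
\item[(S1)] The operator $-\Delta+V$ has finitely many negative eigenvalues, by Hardy's inequality.
\item[(S2)] It has no positive eigenvalues (Kato).
\item[(S3)] If $k\in i\R\setminus\{0\}$, $h\in L^2_1$ and $\int(G_k*h)\bar h$ is real, then $G_k*h\in L^2$ (Agmon).
\end{enumerate}
The hypothesis of (S3) says that $\hat h\in H^1$ has zero trace on the sphere $|\xi|=|k|$.

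\begin{lem}\label{lem:decay}
Let $b\in\R^d$ and $|b|<\Re k$. If $e^{-b\cdot x}\phi\in L^2$ and $\phi=-G_k*(V\phi)$, then $e^{c\la x\ra}\phi\in H^2$ for all $0\le c<\Re k$.
\end{lem}

\begin{proof}
By \eqref{eq:G}, convolution with $G_k$ is bounded on $e^{b\cdot x}L^2$ and on $e^{-c|x|}L^2$. For large $R$, the operator $Tf:=G_k*(V1_{|x|>R}f)$ has norm less than $1$ on both spaces. Therefore
\[
\phi=-\sum_{n\ge0}(-T)^n\,G_k*(V1_{|x|\le R}\,\phi),
\]
and the series converges in $e^{-c|x|}L^2$. Elliptic regularity for $\Delta\phi=(k^2+V)\phi$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:compact}
The operators $\tau_y\cV_{j,\beta}\tau_{-y}:\cH_{-1}\to\cH_1$ are compact and norm-continuous in $(y,\beta)$, for $|\beta|\le v$.
\end{lem}

\begin{proof}
We must show this for multiplication by $\la x\ra^2\tau_y(V_j)_\beta$, as a map $H^1\to L^2$. By \eqref{eq:V}, the part of $V_j$ outside a large ball has small operator norm, locally uniformly in $(y,\beta)$. The remaining part is compact by Rellich's theorem. It depends continuously on $(y,\beta)$ in $L^d$, and $\|Wf\|_{L^2}\lesssim\|W\|_{L^d}\|f\|_{H^1}$.
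\end{proof}

\section{Local energy decay}\label{sec:LE}

In this section there is no potential, and the curves in the definition of $\fW$ may cross and accelerate arbitrarily.

\begin{thm}\label{thm:free}
Let $v_0<1$, and let $y_1,\dots,y_J:I\to\R^d$ be $v_0$-Lipschitz. Every solution of \eqref{eq:free} satisfies
\[
\|\bu\|_{X(I)}\le C(d,J,v_0)\big(\|\bu(t_0)\|_\cH+\|\bF\|_{N(I)}\big),\qquad t_0\in I .
\]
\end{thm}

\begin{proof}
By time reversal and exhaustion we may take $I=[t_0,t_1]$. Applying $\chi(D/n)$ and letting $n\to\infty$ at the end, we may assume that $\bu$ and $\bF$ have compact Fourier support. Then $\|\bu\|_\fW<\infty$ and the computations below are legitimate.

\emph{Step 1: low frequencies.} Since $\la x\ra^{-1}\in L^{d,\infty}$, H\"older's inequality in Lorentz spaces gives $L^2_tL^{q,2}_x\subset\fW$ and $\fW^*\subset L^2_tL^{q',2}_x$. Also $B^\varsigma_{q',2}\subset L^{q'}\subset L^{q',2}$. Hence \eqref{eq:lorentz} implies
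\begin{equation}\label{eq:low}
\|m_0(D)\bu\|_\fW\lesssim\|\bu(t_0)\|_\cH+\|\bF\|_N\qquad\text{for each fixed }m_0\in C_c^\infty .
\end{equation}

\emph{Step 2: a cone of high frequencies.} Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$. Suppose that $\bu$ has Fourier support in $\{|\xi_1|\ge\Theta\la\xi'\ra\}$, where $\Theta\ge1$ will depend only on $v_0$. Fix $j$, let $y(t)$ be the first coordinate of $y_j(t)$, and put
\[
\theta:=\arctan(x_1-y(t)),\qquad w:=\la x_1-y(t)\ra^{-1},\qquad
\mathsf M(t):=-\Re\int\theta\,u_2\,\partial_1\bar u_1\,dx .
\]
We have $\partial_1\theta=w^2$ and $\partial_t\theta=-y'w^2$. Integration by parts gives
\begin{equation}\label{eq:mor}
\begin{aligned}
\mathsf M'={}&\frac12\int w^2\big(|u_2|^2+|\partial_1u_1|^2-|\nabla_{x'}u_1|^2-|u_1|^2\big)
+y'\,\Re\int w^2u_2\,\partial_1\bar u_1\\
&-\Re\int\theta\big(F_2\,\partial_1\bar u_1+u_2\,\partial_1\bar F_1\big).
\end{aligned}
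\end{equation}
The negative terms in the first integral are small:
\begin{equation}\label{eq:cone}
\|wu_1\|_{L^2}^2+\|w\nabla_{x'}u_1\|_{L^2}^2\lesssim\Theta^{-2}\|w\,\partial_1u_1\|_{L^2}^2 .
\end{equation}
To see this, define $\rho$ on $\R$ by $\hat\rho(\xi_1)=(1-\chi(2\xi_1))/(i\xi_1)$. As $\hat\rho\in H^2$, we have $\la x_1\ra\rho\in L^1$. A function $g$ on $\R$ with Fourier support in $\{|\xi_1|\ge\mu\}$, $\mu\ge1$, equals $\rho(\mu\,\cdot)*g'$. Since $w(x_1)\lesssim\la h\ra w(x_1-h)$, it follows that $\|wg\|_{L^2}\lesssim\mu^{-1}\|wg'\|_{L^2}$. Apply this to the partial Fourier transform of $u_1$ in $x'$, with $\mu=\Theta\la\xi'\ra$, and integrate in $\xi'$. This proves \eqref{eq:cone}.

Since $|y'|\le v_0$, for large $\Theta$ the first line of \eqref{eq:mor} is at least
\[
\frac{1-v_0}{4}\int w^2\big(|u_2|^2+|\partial_1u_1|^2\big).
\]
Moreover $w\ge\la x-y_j(t)\ra^{-1}$ and $|\mathsf M|\lesssim\|\bu\|_\cH^2$. Integrating in time and using \eqref{eq:cone} again, we get
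\begin{equation}\label{eq:high}
\|\tau_{-y_j}\bu\|_{L^2_t\cH_{-1}}^2\lesssim\|\bu\|_{L^\infty_t\cH}^2+\Big|\iint\theta\big(F_2\,\partial_1\bar u_1+u_2\,\partial_1\bar F_1\big)\Big| .
\end{equation}
The multiplier $\partial_1\cD^{-1}$ and multiplication by $\theta$ are bounded on all the spaces involved, uniformly in $t$. So the last term is bounded both by $C\|\bF\|_{S^*}\|\bu\|_S$ and by $C\|\bF\|_{\fW^*}\|\bu\|_\fW$.

\emph{Step 3: summation.} Choose a finite partition $1=m_0+\sum_im_i$ into symbols of order zero, such that $m_0\in C_c^\infty$ and each other $m_i$ is supported in a rotation of the region of Step 2. We apply \eqref{eq:low} to $m_0(D)\bu$ and \eqref{eq:high} to each $m_i(D)\bu$. By linearity it suffices to consider two cases.

If $\bF\in S^*$, then \eqref{eq:stri} and the first bound on the source term give
\begin{equation}\label{eq:SW}
\|\bu\|_X\lesssim\|\bu(t_0)\|_\cH+\|\bF\|_{S^*}.
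\end{equation}
If $\bF\in\fW^*$, the energy identity gives $\|\bu\|^2_{L^\infty_t\cH}\lesssim\|\bu(t_0)\|_\cH^2+\|\bF\|_{\fW^*}\|\bu\|_\fW$. Together with the second bound on the source term, this yields
\[
\|\bu\|_\fW^2+\|\bu\|^2_{L^\infty_t\cH}\lesssim\|\bu(t_0)\|_\cH^2+\|\bF\|_{\fW^*}^2+\|\bF\|_{\fW^*}\|\bu\|_\fW ,
\]
and we absorb the last term. It remains to show that the retarded Duhamel operator maps $\fW^*$ to $L^2_tB^{-\varsigma}_{q,2}$. Its adjoint is the advanced Duhamel operator, which maps $L^2_tB^\varsigma_{q',2}$ to $\fW$ by the time reversal of \eqref{eq:SW}.
\end{proof}

On a compact interval, the weights associated with any continuous curves are comparable to $\la x\ra^{-1}$, and the $\cV_j(t)$ are bounded on $\cH$. Theorem \ref{thm:free} and Gronwall's inequality therefore show that \eqref{eq:sys} is well posed there for $\bF\in N$, with
\begin{equation}\label{eq:local}
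\|\bu\|_{X(I)}\le C_I\big(\|\bu(t_0)\|_\cH+\|\bF\|_{N(I)}\big).
\end{equation}
The constant $C_I$ may depend on the interval and on the curves. In particular, the norms that we absorb below are finite.

The operator $\fL+\beta\cdot\nabla$ is skew-adjoint on $\cH$. For $\Re z>0$ set $\cR_\beta(z):=(z-\fL-\beta\cdot\nabla)^{-1}$.

\begin{cor}\label{cor:res}
Uniformly for $|\beta|\le v$ and $\Re z>0$, we have $\|\cR_\beta(z)\|_{\cH_1\to\cH_{-1}}\lesssim1$.
\end{cor}

\begin{proof}
The function $e^{zt}\tau_{\beta t}\cR_\beta(z)\bs f$ solves \eqref{eq:free} with $\bF=e^{zt}\tau_{\beta t}\bs f$. Apply Theorem \ref{thm:free} on $[t_0,0]$ with the curve $\beta t$, and let $t_0\to-\infty$.
\end{proof}

\section{Analysis of the single-potential problem}\label{sec:one}

We fix one potential, drop the index $j$, and take $|\beta|\le v$ constant. The generator in the moving frame is
\[
\cL_\beta:=\fL+\beta\cdot\nabla+\cV_\beta .
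\]
Integration by parts gives $\omega(\cL_\beta\bu,\bs w)=-\omega(\bu,\cL_\beta\bs w)$.

\subsection{Spectral theory}

\begin{lem}\label{lem:modes}
Let $\cY_\beta[f,\phi]$ and $\cY_\beta[g,\psi]$ be modes of the form \eqref{eq:modes}.
\begin{enumerate}
\item[(a)] For some $c>0$, the function $e^{c\la x\ra}\cY_\beta[f,\phi]$ is bounded in $H^2\times H^1$ and of class $C^1$ in $\beta$ with values in $\cH$.
\item[(b)] $\cL_\beta\cY_\beta[f,\phi]=\gamma^{-1}\cY_\beta[f',\phi]$.
\item[(c)] $\omega(\cY_\beta[f,\phi],\cY_\beta[g,\psi])=\big(f'(0)g(0)-f(0)g'(0)\big)\int\phi\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be the eigenvalue of $\phi$, and put $\nu:=\sqrt{\max(-\lambda,0)}$. The function $f$ and its derivatives are $O(\la t\ra e^{\nu|t|})$. By Lemma \ref{lem:decay}, $\phi$ decays in $H^2$ at every exponential rate less than $\sqrt{1-\lambda}$, and $\sqrt{1-\lambda}>\nu$. This gives (a).

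For (b), note that $t'=t/\gamma-\gamma\beta\cdot(x-\beta t)$. Hence the Cauchy data of $f(t')\phi(x')$ at time $t$ are $\tau_{\beta t}\cY_\beta[f(\cdot+t/\gamma),\phi]$. Now differentiate at $t=0$.

For (c), put $u=f(t')\phi(x')$ and $\tilde u=g(t')\psi(x')$. The vector field
\[
\big(\tilde u\,\partial_{t'}u-u\,\partial_{t'}\tilde u,\ \ u\,\nabla_{x'}\tilde u-\tilde u\,\nabla_{x'}u\big)
\]
is divergence free, and it decays exponentially in $W^{1,1}$ in the region $|t'|\le|x'|$. Its flux through $\{t'=0\}$ is the right side of (c). On $\{t=0\}=\{t'=-\beta\cdot x'\}$ we have $\partial_t=\gamma(\partial_{t'}-\beta\cdot\nabla_{x'})$ and $dx'=\gamma\,dx$, so the flux through this plane is the left side.
\end{proof}

Let $\cM_\beta$ be the span of all the modes. By (c),
\[
\cP_\beta\bu:=\sum_n\Big(\omega\big(\bu,\cY_\beta[c_{\lambda_n},\phi_n]\big)\cY_\beta[s_{\lambda_n},\phi_n]-\omega\big(\bu,\cY_\beta[s_{\lambda_n},\phi_n]\big)\cY_\beta[c_{\lambda_n},\phi_n]\Big)
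\]
is a projection onto $\cM_\beta$, and $\omega(\cP_\beta\bu,\cY)=\omega(\bu,\cY)$ for $\cY\in\cM_\beta$. Fix $\kappa>0$ larger than all the $\nu_{j,n}$, and define the damped potential
\[
\cU_\beta:=\cV_\beta-\kappa\cP_\beta .
\]
By Lemmas \ref{lem:compact} and \ref{lem:modes}, $\cU_\beta:\cH_{-1}\to\cH_1$ is compact and norm-continuous in $\beta$.

\begin{lem}\label{lem:factor}
There are compact operators $\sB:\cH_{-1}\to\cH_{-1}$ and $\sA_\beta:\cH_{-1}\to\cH_1$, with $\sA_\beta$ norm-continuous in $\beta$, such that $\cU_\beta=\sA_\beta\sB$.
\end{lem}

\begin{proof}
The $\cU_\beta$ form a compact set of compact operators. So there are finite-rank orthogonal projections $0=\Pi_0\le\Pi_1\le\cdots$ in $\cH_{-1}$ with $\sup_\beta\|\cU_\beta(1-\Pi_n)\|\le4^{-n}$ for $n\ge1$. Take
\[
\sB=\sum_{n\ge0}2^{-n}(\Pi_{n+1}-\Pi_n),\qquad \sA_\beta=\sum_{n\ge0}2^n\,\cU_\beta(\Pi_{n+1}-\Pi_n).\qedhere
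\]
\end{proof}

The set $\cS_0$ is dense in $\cH_1$ and in the dual of $\cH_{-1}$. Hence for every $\eps\in(0,1)$ there are finite sums
\begin{equation}\label{eq:rank}
\sA^\eps_\beta=\sum_m\la\sA_\beta\,\cdot\,,\bs\varphi_m\ra_{\cH_1}\bs\varphi_m,\qquad
\sB^\eps=\sum_i\la\,\cdot\,,\bs\psi_i\ra_{L^2\times L^2}\,\bs b_i,
\end{equation}
with $\bs\varphi_m,\bs\psi_i\in\cS_0$ and $\bs b_i\in\cH_{-1}$, such that $\sup_\beta\|\sA_\beta-\sA_\beta^\eps\|+\|\sB-\sB^\eps\|\le\eps$.

\subsection{Limiting absorption principle}

\begin{prop}\label{prop:LAP}
There is $C_0$ such that, for $|\beta|\le v$ and $\Re z>0$, the operator $1-\sB\cR_\beta(z)\sA_\beta$ is invertible on $\cH_{-1}$ with inverse of norm at most $C_0$.
\end{prop}

\begin{proof}
By the Fredholm alternative, a uniform lower bound suffices. Suppose it fails. Then there are $\beta_n$, $z_n$ and unit vectors $\bs g_n$ such that
\[
\bs g_n-\sB\bu_n\to0,\qquad \bu_n:=\cR_{\beta_n}(z_n)\sA_{\beta_n}\bs g_n .
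\]

\emph{Step 1: passing to the limit.} For $\bs\varphi\in\cS_0$ we have $\|\cR_\beta(z)\bs\varphi\|_\cH\to0$ as $|z|\to\infty$, uniformly in $\beta$. By \eqref{eq:rank} and Corollary \ref{cor:res}, $\|\sB\cR_\beta(z)\sA_\beta\|\to0$ as well. Thus $z_n$ is bounded. Passing to a subsequence, we have $\beta_n\to\beta$, $z_n\to z$ with $\Re z\ge0$, and $\bu_n\rightharpoonup\bu$ in $\cH_{-1}$. Since $\sB$ is compact, $\bs g_n\to\sB\bu$. In particular $\bu\ne0$, and $\sA_{\beta_n}\bs g_n\to\cU_\beta\bu$ in $\cH_1$. It follows that
\begin{equation}\label{eq:limit}
(z-\cL_\beta+\kappa\cP_\beta)\bu=0,\qquad \cR_{\beta_n}(z_n)\,\cU_\beta\bu\rightharpoonup\bu .
\end{equation}
Pairing the equation with $\cY\in\cM_\beta$ gives $\omega(\bu,(z+\kappa+\cL_\beta)\cY)=0$. By Lemma \ref{lem:modes}(b), the eigenvalues of $\cL_\beta$ on $\cM_\beta$ are $\pm\sqrt{-\lambda_n}/\gamma$. Hence $z+\kappa+\cL_\beta$ is invertible on $\cM_\beta$, and
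\begin{equation}\label{eq:Pzero}
\cP_\beta\bu=0,\qquad \cU_\beta\bu=(0,h),\quad h:=-V_\beta u_1\in L^2_1,\qquad u_2=(z-\beta\cdot\nabla)u_1 .
\end{equation}

\emph{Step 2: reduction to a scalar equation.} Put $\mu=\gamma z$. A direct computation gives, for any $\psi$,
\[
\big((z-\beta\cdot\nabla)^2-\Delta+1\big)\big(e^{-\mu\beta\cdot x}\psi\big)_\beta=\big(e^{-\mu\beta\cdot x}(-\Delta+1+\mu^2)\psi\big)_\beta .
\]
Let $\mu_n=\gamma_nz_n$, where $\gamma_n=(1-|\beta_n|^2)^{-1/2}$, and let $k_n=\sqrt{1+\mu_n^2}$ with $\Re k_n>0$. We have $\Re k_n\ge\Re\mu_n$, because
\[
2(\Re k_n)^2=|1+\mu_n^2|+1+\Re(\mu_n^2)\ge|\mu_n|^2+\Re(\mu_n^2)=2(\Re\mu_n)^2 .
\]
By \eqref{eq:G}, the function $\Gamma_n:=\gamma_n(e^{-\mu_n\beta_n\cdot x}G_{k_n})_{\beta_n}$ is therefore integrable. It is a fundamental solution of $(z_n-\beta_n\cdot\nabla)^2-\Delta+1$. Thus the first component of $\cR_{\beta_n}(z_n)(0,h)$ is $\Gamma_n*h$.

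Along a subsequence $k_n\to k$, where $k^2=1+\mu^2$ and $\Re k\ge\Re\mu\ge0$. Then $\Gamma_n\to\Gamma:=\gamma(e^{-\mu\beta\cdot x}G_k)_\beta$ pointwise, and $|\Gamma_n|\lesssim|x|^{2-d}+|x|^{(1-d)/2}$. Also $\la x\ra^{(1-d)/2}h\in L^1$ by Cauchy--Schwarz. Testing against $C_c^\infty$ functions and using dominated convergence, we deduce from \eqref{eq:limit} that $u_1=\Gamma*h$. If we define $\phi$ by $u_1=(e^{-\mu\beta\cdot x}\phi)_\beta$, this reads
\begin{equation}\label{eq:LS}
\phi=-G_k*(V\phi),\qquad\text{and so}\qquad(-\Delta+V+k^2)\phi=0 .
\end{equation}
By \eqref{eq:Pzero}, $\phi\ne0$.

\emph{Step 3: contradiction.} Suppose that $\Re k>0$. Then $|\beta|\Re\mu<\Re k$, so $\Gamma\in L^1$ and $u_1\in L^2$. Lemma \ref{lem:decay}, with $b=(\Re\mu)\beta$, shows that $\phi$ is an eigenfunction of $L$ with eigenvalue $-\mu^2=1-k^2<1$. Hence $\bu=\cY_\beta[e^{\mu\cdot},\phi]\in\cM_\beta$. This contradicts $\cP_\beta\bu=0$.

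Suppose that $\Re k=0$. Then $\Re\mu=0$ and $\phi\in L^2_{-1}$. If $k=0$, then \eqref{eq:LS} contradicts \eqref{eq:V}. If $k\ne0$, we note that $V\phi\in L^2_1$ and that $\int(G_k*V\phi)\,V\bar\phi=-\int V|\phi|^2$ is real. By (S3), $\phi\in L^2$. This contradicts (S2).
\end{proof}

\subsection{Linear trajectories}
For $I=[t_0,t_1]$ and $\bs g\in L^2(I;\cH_{-1})$, put
\[
\cK_\beta\bs g(t):=\int_{t_0}^t\sB\,\tau_{-(t-s)\beta}\,e^{(t-s)\fL}\sA_\beta\,\bs g(s)\,ds .
\]

\begin{cor}\label{cor:frozen}
In $L^2(I;\cH_{-1})$ we have $\|\bs g\|\le C_0\|(1-\cK_\beta)\bs g\|$, for all $I$ and all $|\beta|\le v$.
\end{cor}

\begin{proof}
We may take $t_0=0$. The operator $\cK_\beta$ is a convolution. Its kernel is bounded, with Laplace transform $\sB\cR_\beta(z)\sA_\beta$. Extend $\bs f:=(1-\cK_\beta)\bs g$ by zero to $t>t_1$. The inverse in Proposition \ref{prop:LAP} is bounded and analytic on $\Re z>0$. By the Paley--Wiener theorem, there is $\tilde{\bs g}\in L^2([0,\infty);\cH_{-1})$ with $(1-\cK_\beta)\tilde{\bs g}=\bs f$ and $\|\tilde{\bs g}\|\le C_0\|\bs f\|$. Solutions of a Volterra equation with bounded kernel are unique, so $\tilde{\bs g}=\bs g$ on $I$.
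\end{proof}

\section{Analysis of the multi-potential problem}\label{sec:multi}

Until Subsection \ref{ssec:end} the interval $I=[t_0,t_1]$ is compact. We restore the index $j$ on $\cP,\cU,\sA,\sB,\cK$, and take the same $C_0$ for all $j$. Theorem \ref{thm:main} will follow from the next proposition.

\begin{prop}\label{prop:three}
If $\delta$ is small and the trajectories are $\delta$-admissible on $I$, then every solution of \eqref{eq:sys} satisfies
\begin{align}
\|\bu\|_X&\lesssim\|\bu(t_0)\|_\cH+\|\bF\|_N+\|a^0\|_{L^2}+\|a^+\|_{L^2}+\|a^-\|_{L^2},\label{eq:A}\\
\|a^+\|_{L^2\cap L^\infty}&\lesssim|a^+(t_1)|+\|\bF\|_N+\eta\|\bu\|_X,\label{eq:Bplus}\\
\|a^-\|_{L^2\cap L^\infty}&\lesssim|a^-(t_0)|+\|\bF\|_N+\eta\|\bu\|_X.\label{eq:Bminus}
\end{align}
\end{prop}

\subsection{Reduction of trajectories}
Extend $y_j,\beta_j$ to $\R$ by uniform motion with the velocities $\beta_j(t_0)$ and $\beta_j(t_1)$. Let $\tilde y_j,\tilde\beta_j$ be their piecewise linear interpolants at integer times. By \eqref{eq:slow}, $|\tilde\beta_j|\le v$ and
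\[
|\tilde y_j-y_j|+|\tilde\beta_j-\beta_j|+|\tilde\beta_j'|+|\tilde y_j'-\tilde\beta_j|\lesssim\delta .
\]
The two families of curves define uniformly equivalent norms. By Lemma \ref{lem:compact}, replacing one family by the other in \eqref{eq:sys} adds a forcing term of size at most $\eta\|\bu\|_\fW$ in $\fW^*$. By Lemma \ref{lem:modes}(a), it changes $a^0$ and $a^\pm$ by $O(\delta\|\bu\|_X)$ in $L^2\cap L^\infty$. These errors are absorbed in \eqref{eq:A} and are allowed in \eqref{eq:Bplus}--\eqref{eq:Bminus}. In proving Proposition \ref{prop:three} we may therefore assume that the trajectories are Lipschitz and
\begin{equation}\label{eq:lip}
|\beta_j|\le v,\qquad|y_j'|\le\frac{1+v}2,\qquad|\beta_j'|+|y_j'-\beta_j|\lesssim\delta,\qquad|y_j-y_l|\ge\frac1{2\delta}\quad(j\ne l).
\end{equation}

\subsection{Truncated estimates and interaction}
On $L^2(I;\cH_{-1})$ define
\[
\cK_{jl}\bs g(t):=\int_{t_0}^t\sB_j\,\tau_{y_l(s)-y_j(t)}\,e^{(t-s)\fL}\sA_{l,\beta_l(s)}\,\bs g(s)\,ds .
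\]
With the approximations \eqref{eq:rank}, let $\Phi_{jl}(r,x,\beta):=\sB_j^\eps\tau_xe^{r\fL}\sA^\eps_{l,\beta}$. For $M\ge1$ define
\[
\widetilde\cK_{jl}\bs g(t):=\int_{\max(t_0,t-M)}^t\Phi_{jl}\big(t-s,\,y_l(s)-y_j(t),\,\beta_l(s)\big)\bs g(s)\,ds .
\]

\begin{lem}\label{lem:trunc}
There is $C_1$ such that, for each $\eps\in(0,1)$, one can choose $M=M(\eps)$ with
\[
\|\cK_{jl}-\widetilde\cK_{jl}\|\le C_1\eps
\]
for all $j,l$, all intervals $I$, and all trajectories satisfying the first two conditions in \eqref{eq:lip}. Moreover, $\Phi_{jl}$ is norm-continuous and bounded, and it tends to $0$ as $|x|\to\infty$, uniformly for $0\le r\le M$ and $|\beta|\le v$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:free}, replacing $\sA,\sB$ by $\sA^\eps,\sB^\eps$ changes $\cK_{jl}$ by $O(\eps)$, uniformly in $I$ and in the trajectories. By \eqref{eq:rank}, $\Phi_{jl}$ is a finite sum of rank-one operators depending continuously on $\beta$, multiplied by the scalars
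\[
\la\tau_xe^{r\fL}\bs\varphi_m,\bs\psi_i\ra_{L^2\times L^2}.
\]
Each of these is a sum of integrals of the form \eqref{eq:disp}. They are continuous, and they are Schwartz functions of $x$ locally uniformly in $r$. Also $\|\Phi_{jl}(r,x,\beta)\|\le C_\eps\la r\ra^{-d/2}$. By Young's inequality, the part $t-s>M$ of the integral has norm at most $C_\eps\int_M^\infty\la r\ra^{-d/2}dr$. As $d\ge3$, this is less than $\eps$ for large $M$.
\end{proof}

\subsection{Perturbation of linear trajectories}
Put $\cU_j(t):=\tau_{y_j(t)}\cU_{j,\beta_j(t)}\tau_{-y_j(t)}$.

\begin{prop}\label{prop:damped}
Assume \eqref{eq:lip} with $\delta$ small. Every solution of $\partial_t\bu=\fL\bu+\sum_j\cU_j(t)\bu+\bs G$ satisfies
\[
\|\bu\|_X\lesssim\|\bu(t_0)\|_\cH+\|\bs G\|_N .
\]
\end{prop}

\begin{proof}
Unmarked norms in this proof are those of $L^2(I;\cH_{-1})$. Fix $\eps$ with $16JC_0C_1\eps\le1$, and then fix $M=M(\eps)$. We shall choose a length $T$ next, and $\delta$ last.

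\emph{Step 1: the diagonal terms.} For the trajectory $y_j(t)=\beta t$, $\beta_j\equiv\beta$, the operator $\cK_{jj}$ is $\cK_{j,\beta}$. Let $\widetilde\cK_{j,\beta}$ be its truncation. Corollary \ref{cor:frozen} and Lemma \ref{lem:trunc} give
\begin{equation}\label{eq:frozentrunc}
\|\bs g\|\le2C_0\|(1-\widetilde\cK_{j,\beta})\bs g\|,\qquad|\beta|\le v .
\end{equation}
We claim that, for the actual trajectory,
\begin{equation}\label{eq:diag}
\|\bs g\|\le4C_0\|(1-\widetilde\cK_{jj})\bs g\| .
\end{equation}

Choose a real $\zeta\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\zeta(\cdot-n)^2=1$, and put $\zeta_n(t):=\zeta(t/T-n)$. For each $n$ such that $\operatorname{supp}\zeta_n$ meets $I$, pick a time $s_n$ in the intersection and set $b_n:=\beta_j(s_n)$. We have
\begin{equation}\label{eq:split}
(1-\widetilde\cK_{j,b_n})\zeta_n\bs g=\zeta_n(1-\widetilde\cK_{jj})\bs g+[\zeta_n,\widetilde\cK_{jj}]\bs g+(\widetilde\cK_{jj}-\widetilde\cK_{j,b_n})\zeta_n\bs g .
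\end{equation}
Since $\sum_n|\zeta_n(t)-\zeta_n(s)|^2\lesssim|t-s|^2/T^2$, the inequalities of Minkowski and Young give
\[
\Big(\sum_n\big\|[\zeta_n,\widetilde\cK_{jj}]\bs g\big\|^2\Big)^{1/2}\lesssim\frac{C_\eps M^2}{T}\|\bs g\| .
\]
Fix $T$ so large that the left side is at most $\|\bs g\|/(8C_0)$.

For $s\in\operatorname{supp}\zeta_n$ and $0\le t-s\le M$, with $s,t\in I$, condition \eqref{eq:lip} implies
\[
|\beta_j(s)-b_n|\lesssim\delta T,\qquad|y_j(s)-y_j(t)+(t-s)b_n|\lesssim\delta M(T+M).
\]
The function $\Phi_{jj}$ is uniformly continuous on $\{0\le r\le M,\ |x|\le M,\ |\beta|\le v\}$. Hence, for small $\delta$, the last term in \eqref{eq:split} has norm at most $\|\zeta_n\bs g\|/(8C_0)$. Apply \eqref{eq:frozentrunc} to each $\zeta_n\bs g$ and take the $\ell^2$ norm in $n$. This gives
\[
\|\bs g\|\le2C_0\|(1-\widetilde\cK_{jj})\bs g\|+\tfrac12\|\bs g\|,
\]
which is \eqref{eq:diag}.

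\emph{Step 2: the interactions.} If $j\ne l$ and $0\le t-s\le M$, then $|y_l(s)-y_j(t)|\ge(2\delta)^{-1}-M$. By the last assertion of Lemma \ref{lem:trunc}, $\|\widetilde\cK_{jl}\|\le\eta$.

\emph{Step 3: conclusion.} Let $\bu^0$ solve the free equation with forcing $\bs G$ and data $\bu(t_0)$. Put
\[
\bs g_j(t):=\sB_j\tau_{-y_j(t)}\bu(t),\qquad \bs g_j^0(t):=\sB_j\tau_{-y_j(t)}\bu^0(t).
\]
Then $\cU_l(t)\bu=\tau_{y_l(t)}\sA_{l,\beta_l(t)}\bs g_l$, and the Duhamel formula gives $\bs g_j=\bs g_j^0+\sum_l\cK_{jl}\bs g_l$. Thus
\[
(1-\widetilde\cK_{jj})\bs g_j=\bs g_j^0+\sum_l(\cK_{jl}-\widetilde\cK_{jl})\bs g_l+\sum_{l\ne j}\widetilde\cK_{jl}\bs g_l .
\]
By \eqref{eq:diag}, Lemma \ref{lem:trunc} and Step 2,
\[
\sum_j\|\bs g_j\|\le4C_0\sum_j\|\bs g_j^0\|+4JC_0(C_1\eps+\eta)\sum_l\|\bs g_l\| .
\]
For small $\delta$ the last coefficient is at most $1/2$. Theorem \ref{thm:free}, applied to $\bu^0$, now gives
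\[
\Big\|\sum_l\cU_l(t)\bu\Big\|_{\fW^*}\lesssim\sum_l\|\bs g_l\|\lesssim\|\bu(t_0)\|_\cH+\|\bs G\|_N .
\]
A second application of Theorem \ref{thm:free}, this time to $\bu$, completes the proof.
\end{proof}

\subsection{Analysis of the discrete modes}

\begin{proof}[Proof of Proposition \ref{prop:three}]
We assume \eqref{eq:lip}. Fix $j$ and an eigenpair $(\lambda,\phi)$ of $L_j$. For a solution $f$ of $f''+\lambda f=0$, write
\[
\cY(t):=\tau_{y_j(t)}\cY_{\beta_j(t)}[f,\phi],\qquad a_f(t):=\omega(\bu(t),\cY(t)).
\]
We have $\bu\in W^{1,1}(I;L^2\times H^{-1})$, and $\cY$ is Lipschitz with values in $\cH$. So $a_f$ is absolutely continuous. The antisymmetry of $\cL_\beta$ and Lemma \ref{lem:modes}(b) give
\begin{equation}\label{eq:ode}
a_f'=-\gamma_j(t)^{-1}a_{f'}+e_f ,
\end{equation}
where $\gamma_j=(1-|\beta_j|^2)^{-1/2}$ and
\[
e_f=\omega(\bF,\cY)+\sum_{l\ne j}\omega(\cV_l\bu,\cY)+\omega\Big(\bu,\tau_{y_j}\big((\beta_j-y_j')\cdot\nabla+\beta_j'\cdot\partial_\beta\big)\cY_{\beta_j}[f,\phi]\Big).
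\]
By Sobolev embedding, a forcing term in $N$ lies in $(L^1_t+L^2_t)(L^2\times H^{-1})$. Thus the first term is $O(\|\bF\|_N)$ in $L^1+L^2$. For the second term we use $\la x-y_l\ra^{-1}\lesssim\delta\la x-y_j\ra$ and get
\[
|\omega(\cV_l\bu,\cY)|\lesssim\|\la x-y_l\ra^{-1}u_1\|_{L^2}\|\la x-y_l\ra^{-1}\cY_1\|_{L^2}\lesssim\delta\|\tau_{-y_l}\bu\|_{\cH_{-1}} .
\]
The third term is $O(\delta\|\tau_{-y_j}\bu\|_{\cH_{-1}})$ by Lemma \ref{lem:modes}(a). Hence
\begin{equation}\label{eq:error}
\|e_f\|_{L^1+L^2}\lesssim\|\bF\|_N+\delta\|\bu\|_X .
\end{equation}

If $\lambda=-\nu^2<0$, then \eqref{eq:ode} with $f=e^{\mp\nu\cdot}$ reads $(a^\pm_{j,n})'=\pm\nu\gamma_j^{-1}a^\pm_{j,n}+e_f$. Here $\gamma_j^{-1}\ge\sqrt{1-v^2}$. We integrate the equation for $a^-$ forwards from $t_0$, and the one for $a^+$ backwards from $t_1$. Young's inequality and \eqref{eq:error} give \eqref{eq:Bplus} and \eqref{eq:Bminus}.

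If $\lambda\in[0,1)$, take $f=c_\lambda+s_\lambda$, so that $f'=f-(1+\lambda)s_\lambda$. Then \eqref{eq:ode} becomes the stable equation
\[
a_f'=-\gamma_j^{-1}a_f+(1+\lambda)\gamma_j^{-1}a^0_{j,n}+e_f .
\]
It follows that
\begin{equation}\label{eq:half}
\|a_{c_\lambda}\|_{L^2}\lesssim\|\bu(t_0)\|_\cH+\|a^0\|_{L^2}+\|\bF\|_N+\delta\|\bu\|_X .
\end{equation}

Finally, $\bu$ solves the equation of Proposition \ref{prop:damped} with
\[
\bs G=\bF+\kappa\sum_j\tau_{y_j}\cP_{j,\beta_j}\tau_{-y_j}\bu .
\]
The $\fW^*$ norm of the sum is controlled by the $L^2$ norms of $a^\pm$, $a^0$ and the coefficients in \eqref{eq:half}. Proposition \ref{prop:damped} gives \eqref{eq:A} after we absorb $\delta\|\bu\|_X$.
\end{proof}

\subsection{Strichartz estimates and scattering}\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert \eqref{eq:Bplus} and \eqref{eq:Bminus} into \eqref{eq:A}, and use $|a^-(t_0)|\lesssim\|\bu(t_0)\|_\cH$. For small $\delta$ this gives (i).

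For (ii), put
\[
E:=\|\bu(t_0)\|_\cH+\|\bF\|_{N(I)}+\|a^0\|_{L^2(I)},\qquad m(t):=\int_{t_0}^t|a^+(s)|^2ds .
\]
Since $m(t)\lesssim\|\bu\|^2_{X([t_0,t])}$, part (i) gives a constant $C_2$ with
\[
m(t)\le C_2\big(E^2+m'(t)\big),\qquad t\ge t_0 .
\]
If $m(t_*)>C_2E^2$ for some $t_*$, then for $t\ge t_*$
\[
|a^+(t)|^2=m'(t)\ge C_2^{-1}\big(m(t_*)-C_2E^2\big)e^{(t-t_*)/C_2}.
\]
This is the first alternative. Otherwise $a^+\in L^2(I)$, so $a^+\to0$ along a sequence of times tending to infinity. Applying (i) along this sequence gives \eqref{eq:global}.

In the second case $\bs G:=\sum_j\cV_j\bu+\bF$ belongs to $N(I)$. Theorem \ref{thm:free}, applied with the interpolated curves $\tilde y_j$, gives
\[
\|e^{-t_2\fL}\bu(t_2)-e^{-t\fL}\bu(t)\|_\cH\lesssim\|\bs G\|_{N([t,\infty))},\qquad t_2\ge t .
\]
The right side tends to $0$ as $t\to\infty$, because the time exponents in $N$ are finite. Hence $\bu$ scatters.
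\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
Use Theorem \ref{thm:main} on $[T_\delta,\infty)$ and \eqref{eq:local} on $[0,T_\delta]$. In the stated special case, the left side of \eqref{eq:slow} tends to zero as $s\to\infty$, and $y_j(t)/t\to\beta_j(\infty)$. So the trajectories are eventually $\delta$-admissible for every $\delta$.
\end{proof}

\section{Existence of wave operators}\label{sec:wave}

We work under the hypotheses of Theorem \ref{thm:wave}, so that $a^0$ is absent.

\subsection{Basic estimates}

\begin{lem}\label{lem:two}
Let $T>0$, $\bs f\in\cH$ and $b\in\C^K$. Each of the boundary value problems
\begin{align}
\bu(0)&=\bs f+c\cdot\cY^+(0),&a^+(T)&=b,\label{eq:bvp1}\\
\bu(T)&=\bs f+c\cdot\cY^-(T),&a^-(0)&=b\label{eq:bvp2}
\end{align}
for \eqref{eq:sys} on $[0,T]$ has a unique solution $(\bu,c)$. Uniformly in $T$,
\begin{equation}\label{eq:two}
\|\bu\|_{X([0,T])}+|c|\lesssim\|\bs f\|_\cH+|b|+\|\bF\|_N .
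\end{equation}
\end{lem}

\begin{proof}
Consider a solution of \eqref{eq:bvp1}. By Lemma \ref{lem:modes} and \eqref{eq:sep}, the matrix $\omega(\cY^+_{j,n}(0),\cY^-_{l,m}(0))$ differs by $O(\delta)$ from the diagonal matrix with entries $2\nu_{j,n}$. Together with \eqref{eq:Bplus}, this gives
\[
|c|\lesssim\|\bs f\|_\cH+|a^+(0)|\lesssim\|\bs f\|_\cH+|b|+\|\bF\|_N+\eta\|\bu\|_X .
\]
On the other hand, $\|\bu\|_X\lesssim\|\bs f\|_\cH+|c|+|b|+\|\bF\|_N$ by \eqref{eq:finite}. For small $\delta$ these two bounds give \eqref{eq:two}. Taking $\bs f=0$ and $\bF=0$, we see that the linear part of the affine map $c\mapsto a^+(T)$ on $\C^K$ is injective. So this map is bijective.

For \eqref{eq:bvp2} use the time reversal
\[
(u_1,u_2)(t)\mapsto(u_1,-u_2)(T-t),\qquad(y_j,\beta_j)(t)\mapsto(y_j,-\beta_j)(T-t).
\]
It preserves the form of \eqref{eq:sys}, the norms and admissibility. It exchanges the stable and unstable modes.
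\end{proof}

\subsection{Construction of initial data}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
(i) Solve \eqref{eq:bvp1} with $\bs f=\bu_0$ and $b=0$. By \eqref{eq:two}, the coefficients $c_T$ converge to some $c$ along a sequence $T\to\infty$. By \eqref{eq:local}, the solutions converge in $X$ on compact intervals, and the limit satisfies the required estimate.

The difference of two bounded solutions of this form is a bounded homogeneous solution. By Theorem \ref{thm:main}(ii) it lies in $X$, so $\liminf_{T\to\infty}|a^+(T)|=0$. Then \eqref{eq:two}, with $\bs f=0$, shows that it vanishes.

(ii) If $\bu$ scatters to $\bs\psi_+$, then $\|\bu(T)\|_\cH\to\|\bs\psi_+\|_\cH$. Apply \eqref{eq:two} to \eqref{eq:bvp2} with $\bs f=\bu(T)$ and $c=0$, and let $T\to\infty$. This proves the estimate, and uniqueness follows by linearity.

For existence, let $(\bu^T,c_T)$ solve \eqref{eq:bvp2} with $\bs f=e^{T\fL}\bs\psi_+$. By \eqref{eq:two}, $\|\bu^T\|_{X([0,T])}+|c_T|$ is bounded. Along a sequence $T\to\infty$, the data $\bu^T(0)$ converge weakly. Let $\bu$ be the solution with the limiting data. Then $\bu^T(t)\rightharpoonup\bu(t)$ for every $t$. Hence $\bu$ is bounded and $a^-(0)=b$. By Theorem \ref{thm:main}(ii), $\bu$ scatters to some $\bs\psi$.

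To identify $\bs\psi$, let $\bs\varphi\in\cS_0$ and $\bs w(t):=e^{t\fL}\bs\varphi$. For $t\le T$,
\[
\la\bu^T(t),\bs w(t)\ra_\cH-\la\bs\psi_+,\bs\varphi\ra_\cH=\la c_T\cdot\cY^-(T),\bs w(T)\ra_\cH-\int_t^T\Big\la\sum_j\cV_j\bu^T+\bF,\bs w\Big\ra_\cH ds .
\]
The first term on the right tends to $0$ as $T\to\infty$, by \eqref{eq:disp} and Lemma \ref{lem:modes}(a). The integral is bounded by a constant times
\[
\|\bu^T\|_{\fW([0,T])}\|\bs w\|_{\fW([t,\infty))}+\|\bF\|_{N([t,\infty))}\|\bs\varphi\|_\cH .
\]
By Theorem \ref{thm:free}, this tends to $0$ as $t\to\infty$, uniformly in $T$. Letting $T\to\infty$ and then $t\to\infty$, we get $\la\bs\psi,\bs\varphi\ra_\cH=\la\bs\psi_+,\bs\varphi\ra_\cH$. Thus $\bs\psi=\bs\psi_+$.

Finally, let $\bF=0$. By (i), the map $\bu_0\mapsto\bu_0+c\cdot\cY^+(0)$ is a bounded projection onto the data of bounded solutions. Its kernel is the $K$-dimensional span of the $\cY^+_{j,n}(0)$. The isomorphism statement follows from Theorem \ref{thm:main}(ii) and part (ii) above.
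\end{proof}

\end{document}
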